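\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}

\title{The Chung--Fuchs--Spitzer recurrence criterion for Markov-driven walks and for expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A random walk whose steps are an arbitrary function of a Markov chain with maximal correlation less than one is shown to be recurrent exactly when the i.i.d.\ walk with the same step distribution is recurrent. This holds on every second countable locally compact group, without any assumption on moments, tails, symmetry or aperiodicity. On $\R^d$, recurrence is therefore decided by Spitzer's integral test. We also obtain necessary and sufficient conditions for recurrence of Markov chains in a dynamic random environment with a common invariant measure, and of cocycles over Gibbs-Markov and AFU maps.
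\end{abstract}

\section{Introduction}
\label{sec-intro}

The recurrence problem for sums of i.i.d.\ random vectors was solved by Chung and Fuchs~\cite{CF}. The criterion was put in its final form by Spitzer~\cite{Spitzer} on $\Z^d$, and by Ornstein~\cite{Ornstein} and Port and Stone~\cite{PS} in general: a walk on $\R^d$ whose steps have characteristic function $\Psi$ is recurrent if and only if
\begin{equation}\label{eq-spitzer}
\int_{|s|<1}\Re\frac{1}{1-\Psi(s)}\,ds=\infty
\end{equation}
(with $1/0=\infty$). Nothing is assumed about the step distribution. For dependent steps, the criteria known to us require moments, regularly varying tails, or further information on perturbed eigenvalues.

This paper has three main results. Theorem~\ref{thm-group} shows that~\eqref{eq-spitzer} remains necessary and sufficient when the steps are driven by a Markov chain with a one-step spectral gap, and gives the corresponding statement on arbitrary groups. Theorem~\ref{thm-env} compares Green functions, with an explicit constant, for Markov chains in a dynamic random environment. Theorem~\ref{thm-dyn} decides recurrence of $\R^d$-valued cocycles over a class of deterministic dynamical systems, again for an arbitrary distribution.

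We start with the probabilistic set up. Let $(Y_n)_{n\ge0}$ be a stationary Markov chain on a standard Borel space $\Y$, with transition kernel $P$ and invariant probability measure $\pi$. Our only assumption is that
\begin{equation}\label{eq-gap}
\rho=\sup\Big\{|P\phi|_2:\ |\phi|_2=1,\ \int\phi\,d\pi=0\Big\}<1 .
\end{equation}
In other words, the maximal correlation between $Y_0$ and $Y_1$ is less than one. Examples include reversible geometrically ergodic chains~\cite{RR} and chains satisfying a one-step Doeblin condition (Lemma~\ref{lemma-doeblin}).

Let $G$ be a second countable locally compact group and let $\psi:\Y\to G$ be measurable. Set
\[
S_n=\psi(Y_1)\cdots\psi(Y_n),\qquad
\tilde S_n=\psi(\tilde Y_1)\cdots\psi(\tilde Y_n),
\]
where the $\tilde Y_n$ are independent with law $\pi$. A walk is \emph{recurrent} if almost surely it visits every neighbourhood of the identity infinitely often.

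\begin{thm}\label{thm-group}
Assume~\eqref{eq-gap}. Then $S_n$ is recurrent if and only if $\tilde S_n$ is recurrent. If they are not recurrent, then $\sum_n\bP(S_n\in B)<\infty$ for all compact $B\subset G$.

In particular, when $G=\R^d$, the walk $S_n$ is recurrent if and only if~\eqref{eq-spitzer} holds with $\Psi(s)=\int e^{is\cdot\psi}\,d\pi$.
\end{thm}

\begin{rmk}
For integrable real-valued steps, recurrence is equivalent to zero mean under ergodicity alone (Atkinson~\cite{Atkinson}). In the plane, the central limit theorem with normalisation $\sqrt n$ implies recurrence (Conze~\cite{Conze}, Schmidt~\cite{Schmidt98}). Markov walks were studied through local limit theorems by Guivarc'h~\cite{Guivarch} and by Herv\'e and P\`ene~\cite{HP}.

For heavy tails, Hryniv \emph{et al.}~\cite{HMMW} treat walks on strips under polynomial tail conditions. C\'enac \emph{et al.}~\cite{CLOR} give a sufficient Fourier criterion for aperiodic Markov walks on $\Z^d$, under hypotheses on the Fourier perturbations of the transition operator. Theorem~\ref{thm-group} gives a condition that is both necessary and sufficient, and that involves only the law of a single step.
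\end{rmk}

\begin{rmk}\label{rmk-sharp}
Both implications fail if~\eqref{eq-gap} is imposed on $P^2$ instead of $P$. Let $Y_n=(\xi_{n-1},\xi_n)$ with the $\xi_n$ i.i.d., so that $Y_0$ and $Y_2$ are independent.

If the $\xi_n$ are symmetric $\frac12$-stable and $\psi(Y_n)=\xi_n-\xi_{n-1}$, then $S_n=\xi_n-\xi_0$ is recurrent while~\eqref{eq-spitzer} fails. If the $\xi_n$ are standard Cauchy and $\psi(Y_n)=1+\xi_n-\xi_{n-1}$, then $\Psi(s)=e^{is-2|s|}$ satisfies~\eqref{eq-spitzer} while $\bP(|S_n|\le1)=O(n^{-2})$.
\end{rmk}

We next replace translations of a group by general Markov kernels. Let $(E,m)$ be a $\sigma$-finite standard Borel space. Let $K_y$, $y\in\Y$, be a measurable family of Markov kernels on $E$, each leaving $m$ invariant. Consider the chain $(Y_n,Z_n)$ in which $Z_n$ is drawn from $K_{Y_n}(Z_{n-1},\cdot)$. It preserves $\pi\times m$ and its transition operator is
\[
Tw(y,x)=\int_\Y P(y,dy')\int_E K_{y'}(x,dx')\,w(y',x').
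\]
Let $\tilde T$ be the same operator with $P(y,\cdot)$ replaced by $\pi$, and let $\bar K=\int K_y\,d\pi(y)$ be the averaged kernel.

A Markov operator $U$ with a $\sigma$-finite invariant measure has a \emph{conservative part} $\cC(U)$, defined up to null sets by Hopf's theorem~\cite[Section~3.1]{Krengel}: for every integrable $h\ge0$,
\begin{equation}\label{eq-hopf}
\sum_{n\ge0} U^nh=\infty\ \text{ a.e.\ on }\cC(U)\cap\{h>0\},\qquad
\sum_{n\ge0} U^nh<\infty\ \text{ a.e.\ off }\cC(U).
\end{equation}

\begin{thm}\label{thm-env}
Assume~\eqref{eq-gap}. Then for all real $h\in L^2(\pi\times m)$ and $z\in(0,1)$,
\begin{equation}\label{eq-green}
\frac{1-\rho}{4}\sum_{n\ge0}z^n\langle h,\tilde T^nh\rangle
\le\sum_{n\ge0}z^n\langle h,T^nh\rangle
\le\frac{4}{1-\rho}\sum_{n\ge0}z^n\langle h,\tilde T^nh\rangle .
\end{equation}
Moreover, $\cC(T)=\Y\times\cC(\bar K)$.
\end{thm}

Thus the chain in the random environment is conservative exactly when the averaged chain is.

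\begin{rmk}
For reversible chains, comparisons of this type follow from the Dirichlet principle; see Hermon and Sousi~\cite{HS} for random walk on dynamical percolation. Here neither $P$ nor the $K_y$ need be reversible.

The proof is close in spirit to the use of the sector condition for nonreversible processes (see~\cite{KLO}). However, we require no sector condition on $I-\bar K$. For walks on $\R$, such a condition amounts to $|1-\Psi|\le C\Re(1-\Psi)$, and it excludes the cases where cancellation in~\eqref{eq-spitzer} matters. We use instead that the \emph{difference} $T-\tilde T$ is always controlled by the two Dirichlet forms.
\end{rmk}

Theorems~\ref{thm-group} and~\ref{thm-env} are proved in Section~\ref{sec-markov}. Section~\ref{sec-dyn} deals with deterministic systems. There the recurrence criterion, Theorem~\ref{thm-dyn}, is deduced from a uniform estimate for transfer operators, Theorem~\ref{thm-op}.

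\paragraph{Notation}
The symbol $A\ll B$ stands for $A\le CB$, with $C$ independent of the variables under consideration, and $A\asymp B$ stands for $A\ll B\ll A$. We denote $L^p$ norms by $|\cdot|_p$ and set $B_h=[-h,h]^d$.

\section{Recurrence in the Markov set up}
\label{sec-markov}

Throughout this section we assume~\eqref{eq-gap} and work in the real Hilbert space $L^2(\pi\times m)$. Define
\[
Aw(y,x)=\int_E K_y(x,dx')\,w(y,x'),\qquad
Jw(y,x)=\int_\Y w(y',x)\,d\pi(y').
\]
By Jensen's inequality and invariance of $m$, the operator $A$ is a contraction. The operator $J$ is an orthogonal projection, and we write $w^\perp=w-Jw$.

Let $P$ act in the first variable and set $Q=P-J$. Then $QJ=JQ=0$. Applying~\eqref{eq-gap} for each fixed $x$ shows that $Q$ has norm at most $\rho$. Hence
\begin{equation}\label{eq-Q}
T=JA+QA,\qquad \tilde T=JA,\qquad
|\langle w',QAw\rangle|\le\rho\,|w'^\perp|_2\,|(Aw)^\perp|_2 .
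\end{equation}

\subsection{Technical lemmas}

Set $N(w)=|w^\perp|_2^2+|(Aw)^\perp|_2^2$.

\begin{lemma}\label{lemma-energy}
For all $w\in L^2(\pi\times m)$ and $z\in(0,1)$,
\[
\langle w,(I-zT)w\rangle\ge\tfrac12z(1-\rho)N(w),\qquad
\langle w,(I-z\tilde T)w\rangle\ge\tfrac12zN(w).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq-Q} and Pythagoras' theorem,
\begin{align*}
\langle w,Tw\rangle
&\le|Jw|_2\,|JAw|_2+\rho\,|w^\perp|_2\,|(Aw)^\perp|_2\\
&\le\tfrac12\big(|Jw|_2^2+|JAw|_2^2\big)+\tfrac12\rho N(w)\\
&=\tfrac12\big(|w|_2^2+|Aw|_2^2\big)-\tfrac12(1-\rho)N(w)
\le|w|_2^2-\tfrac12(1-\rho)N(w).
\end{align*}
This gives the first inequality. The second is the case $P=J$, $\rho=0$.
\end{proof}

\begin{lemma}\label{lemma-hopf}
Let $U$, $U'$ be Markov operators with the same $\sigma$-finite invariant measure.
\begin{itemize}
\item[(i)] Suppose that $\sum_n\langle1_B,U^n1_B\rangle<\infty$ implies $\sum_n\langle1_B,U'^n1_B\rangle<\infty$ for all sets $B$ of finite measure. Then $\cC(U')\subset\cC(U)$.
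\item[(ii)] Suppose that $\cC(U)$ is the whole space and that $B$ has finite measure. Then from almost every starting point in $B$, the chain returns to $B$ infinitely often with probability one.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $B$ be a set of finite measure disjoint from $\cC(U)$. By~\eqref{eq-hopf}, up to a null set $B$ is the union of the sets
\[
D_j=B\cap\Big\{\sum_nU^n1_B\le j\Big\},\qquad j\ge1.
\]
We have $\sum_n\langle1_{D_j},U^n1_{D_j}\rangle<\infty$, so the same holds for $U'$. Hence $\sum_nU'^n1_{D_j}<\infty$ a.e.\ on $D_j$. By~\eqref{eq-hopf}, $D_j\cap\cC(U')$ is null.

(ii) For $x\in B$, let $e(x)$ be the probability of never returning to $B$ from $x$, and set $e=0$ off $B$. Then $\sum_nU^ne$ is the probability that there is a last visit to $B$, so it is at most $1$. By~\eqref{eq-hopf}, $e=0$ a.e. By invariance of the measure, $\sum_nU^ne=0$ a.e.
\end{proof}

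The following standard fact is needed in Section~\ref{sec-GM}.

\begin{lemma}\label{lemma-doeblin}
If $P(y,\cdot)\ge c\nu$ for all $y$, where $c>0$ and $\nu$ is a probability measure, then $\rho^2\le(1+c)^{-1}$.
\end{lemma}

\begin{proof}
Let $\phi\in L^2(\pi)$ be real with $\int\phi\,d\pi=0$. Since $\pi\ge c\nu$, we have $\phi\in L^2(\nu)$. Then
\[
P(\phi^2)(y)-P\phi(y)^2\ge c\int\big(\phi-P\phi(y)\big)^2\,d\nu
\ge c\Big(P\phi(y)-\int\phi\,d\nu\Big)^2.
\]
Integrating in $y$ and using that $P\phi$ has mean zero, we obtain $|\phi|_2^2-|P\phi|_2^2\ge c|P\phi|_2^2$.
\end{proof}

\subsection{Proof of the recurrence criterion}

\begin{proof}[Proof of Theorem~\ref{thm-env}]
Fix $h\ne0$ and $z\in(0,1)$. The operators $L=I-zT$ and $\tilde L=I-z\tilde T$ are invertible. The sums in~\eqref{eq-green} are
\[
\cG=\langle h,L^{-1}h\rangle,\qquad\tilde\cG=\langle h,\tilde L^{-1}h\rangle .
\]
Let $w=(L^*)^{-1}h$ and $\tilde w=\tilde L^{-1}h$. Then
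\[
\langle w,Lw\rangle=\langle h,w\rangle=\cG,\qquad
\langle\tilde w,\tilde L\tilde w\rangle=\tilde\cG .
\]
In particular $\cG,\tilde\cG>0$. By Lemma~\ref{lemma-energy},
\[
|w^\perp|_2^2\le\frac{2\cG}{z(1-\rho)},\qquad
|(A\tilde w)^\perp|_2^2\le\frac{2\tilde\cG}{z}.
\]
The resolvent identity reads $L^{-1}-\tilde L^{-1}=zL^{-1}QA\tilde L^{-1}$. Hence by~\eqref{eq-Q},
\[
|\cG-\tilde\cG|=z|\langle w,QA\tilde w\rangle|
\le\frac{2\rho}{(1-\rho)^{1/2}}\,(\cG\tilde\cG)^{1/2}.
\]
Squaring and dividing by $\cG\tilde\cG$, we find that
\[
\frac{\cG}{\tilde\cG}+\frac{\tilde\cG}{\cG}\le2+\frac{4\rho^2}{1-\rho}\le\frac4{1-\rho}.
\]
This proves~\eqref{eq-green}.

Now take $h=1_B$ and let $z\to1$. Lemma~\ref{lemma-hopf}(i) applies in both directions, so $\cC(T)=\cC(\tilde T)$. Finally, if $h>0$ is integrable and depends only on $x\in E$, then $\tilde T^nh=\bar K^nh$. It follows from~\eqref{eq-hopf} that $\cC(\tilde T)=\Y\times\cC(\bar K)$.
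\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-group}]
Take $E=G$, let $m$ be right Haar measure, and let $K_y(x,\cdot)$ be the point mass at $x\psi(y)$. For functions $h$ on $G$,
\[
\langle h,T^nh\rangle=\E\int_G h(x)h(xS_n)\,dm(x),
\]
and similarly for $\tilde T$ and $\tilde S_n$. We use the classical dichotomy for i.i.d.\ walks~\cite[Chapter~3]{Revuz}: either $\tilde S_n$ is recurrent, or $\sum_n\bP(\tilde S_n\in B)<\infty$ for all compact $B$.

Let $V$ be a relatively compact open neighbourhood of the identity. In the second case of the dichotomy, take $h=1_V$. The function $\phi(g)=m(V\cap Vg^{-1})$ is bounded and continuous, and $\{\phi>0\}=V^{-1}V$. By~\eqref{eq-green},
\[
\sum_n\E\phi(S_n)\le\frac4{1-\rho}\sum_n\E\phi(\tilde S_n)<\infty .
\]
Every compact set $B$ lies in $V^{-1}V$ for some $V$. Hence $\sum_n\bP(S_n\in B)<\infty$, and $S_n$ is not recurrent.

In the first case, let $h>0$ be continuous and integrable. Then
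\[
\sum_n\bar K^nh(x)=\E\sum_nh(x\tilde S_n)=\infty\quad\text{for all }x\in G.
\]
So $\cC(\bar K)=G$, and $\cC(T)=\Y\times G$ by Theorem~\ref{thm-env}. Apply Lemma~\ref{lemma-hopf}(ii) to $\Y\times V$. For almost every $x\in V$, almost surely $xS_n\in V$ infinitely often. Therefore $S_n\in V^{-1}V$ infinitely often almost surely. Letting $V$ run through a countable base at the identity shows that $S_n$ is recurrent.

The final statement follows from the i.i.d.\ criterion~\eqref{eq-spitzer}.
\end{proof}

\section{Recurrence for dynamical systems}
\label{sec-dyn}

We turn to sums $v_n=\sum_{k=0}^{n-1}v\circ f^k$ along the orbits of a measure-preserving map $f$. An orbit is a Markov chain, but it has $\rho=1$ because each state determines the next. Moreover, $v$ may be a coboundary, as in Remark~\ref{rmk-sharp}. For $\R^d$-valued observables of the systems below, we show that bounded coboundaries are the only obstruction to the criterion~\eqref{eq-spitzer}.

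The results are stated in Subsection~\ref{sec-set} and proved in Subsections~\ref{sec-tech} and~\ref{sec-pf}. Subsections~\ref{sec-GM} and~\ref{sec-AFU} treat Gibbs-Markov maps and interval maps, and the former includes cocycles with values in nonabelian groups.

\subsection{Dynamical systems set up}
\label{sec-set}

Let $f$ be an ergodic measure-preserving map of a probability space $(\Lambda,\mu)$, and let $v:\Lambda\to\R^d$ be measurable. We call $v$ \emph{recurrent} if $\liminf_n|v_n|=0$ a.e. This is equivalent to conservativity of the skew product $(x,u)\mapsto(fx,u+v(x))$. If $v$ is not recurrent, then $|v_n|\to\infty$ a.e. For these facts see~\cite{Schmidt77}.

Let $R$ be the transfer operator, so $\int R\phi\;\phi'\,d\mu=\int\phi\;\phi'\circ f\,d\mu$ for $\phi\in L^1$, $\phi'\in L^\infty$. Set $R(s)\phi=R(e^{is\cdot v}\phi)$. Let $\cB\subset L^\infty$ be a complex Banach space that contains the constants and whose norm satisfies $|\phi|_\infty\le\|\phi\|$. We assume the following.
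\begin{itemize}
\item[(H1)] The unit ball of $\cB$ is relatively compact in $L^1$. The operator $R$ is bounded on $\cB$, and $\|R^n\phi-\int\phi\,d\mu\|\ll\delta^n\|\phi\|$ for some $\delta\in(0,1)$.
\item[(H2)] For small $s$, the operator $R(s)$ is bounded on $\cB$ and
\[
\|R(s)-R\|\ll|e^{is\cdot v}-1|_1+|s|.
\]
\end{itemize}
In our examples, (H2) follows from local regularity of $v$ and places no restriction on its tails.

The set of $t\in\R^d$ such that $t\cdot v=\chi\circ f-\chi$ for some $\chi\in L^\infty$ is a linear subspace. Let $v^*$ be the projection of $v$ onto its orthogonal complement.

\begin{thm}\label{thm-dyn}
Assume (H1) and (H2). Then $v$ is recurrent if and only if~\eqref{eq-spitzer} holds with $\Psi(s)=\int e^{is\cdot v^*}\,d\mu$.
\end{thm}

When $d=1$ we may replace $v^*$ by $v$. Indeed, if $v^*\ne v$ then $v^*=0$ and $v$ is bounded with mean zero, so both satisfy~\eqref{eq-spitzer}.

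\begin{rmk}
For Gibbs-Markov maps and observables in the domain of a stable law, conservativity was studied by Aaronson and Denker~\cite{AD} through local limit theorems. See also Thomine~\cite{Thomine}, who likewise works under regular variation. Gou\"ezel~\cite{Gouezel} showed that the leading eigenvalue of $R(s)$ is close to the characteristic function for every real-valued $v\notin L^2$, and used this to characterise convergence in distribution. Parts (i) and (iii) of Lemma~\ref{lemma-eig} below are expansions of this kind.
\end{rmk}

Call $v$ \emph{nondegenerate} if there is no $t\neq0$ such that $t\cdot v=c+\chi\circ f-\chi$ with $c\in\R$ and $\chi\in L^\infty$. Let $\tilde S_n$ be a sum of $n$ independent copies of $v$. For $\eps>0$, set $r_\eps(s)=\prod_{j}(1-|s_j|/\eps)_+$, and define the Fej\'er kernel
\[
\gamma_\eps(u)=\int_{\R^d}r_\eps(s)\cos(s\cdot u)\,ds
=\prod_{j=1}^d\eps\Big(\frac{\sin(\eps u_j/2)}{\eps u_j/2}\Big)^2 .
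\]
This kernel is nonnegative and is bounded away from zero on $B_{1/\eps}$. Put
\[
I_\eps(z)=\sum_{n\ge0}z^n\,\E\gamma_\eps(\tilde S_n).
\]

\begin{thm}\label{thm-op}
Assume (H1) and (H2), and that $v$ is nondegenerate. Then there exist $\eps\in(0,\frac12]$ and $C>0$ such that for all $z\in[\frac12,1)$,
\[
C^{-1}I_\eps(z)-C\le\sum_{n\ge0}z^nR^n\big(\gamma_\eps(v_n)\big)\le CI_\eps(z)\quad\text{a.e.\ on }\Lambda.
\]
If in addition $\tilde S_n$ is recurrent and $t\cdot v\notin L^2$ for all $t\ne0$, then the middle sum divided by $I_\eps(z)$ converges to $1$ in $L^\infty$ as $z\to1$.
\end{thm}

Smoothing by a kernel with compactly supported Fourier transform goes back at least to Stone~\cite{Stone}. Combining it with positivity of $R$, so that no aperiodicity condition is needed, is a device used by Melbourne and Terhesiu~\cite{MT}.

\subsection{Technical lemmas}
\label{sec-tech}

In this subsection, (H1) and (H2) hold and $v$ is nondegenerate. Write $\Psi(s)=\int e^{is\cdot v}\,d\mu$ and
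\[
a(s)=\Re(1-\Psi(s))=\tfrac12|e^{is\cdot v}-1|_2^2 .
\]
For $M$ large, the quadratic form $\int_{\{|v|\le M\}}(s\cdot v)^2\,d\mu$ is positive definite. Hence $|s|^2\ll a(s)$ for small $s$. By (H2), $\|R(s)-R\|\ll a(s)^{1/2}$, which tends to zero with $s$.

We apply perturbation theory for an isolated simple eigenvalue. There exist $\eps>0$ and $\delta_1\in(0,1)$ such that for $s\in B_\eps$, the operator $R(s)$ has a simple eigenvalue $\lambda(s)$ whose spectral projection $P(s)$ satisfies
\begin{equation}\label{eq-spec}
\|R(s)^n-\lambda(s)^nP(s)\|\ll\delta_1^n,\qquad
\|P(s)1-1\|\ll\|R(s)-R\|.
\end{equation}
The eigenfunction $\zeta(s)=P(s)1/\int P(s)1\,d\mu$ then satisfies $\|\zeta(s)-1\|\ll\|R(s)-R\|$.

\begin{lemma}\label{lemma-eig}
For $\eps$ sufficiently small, the following hold for $s\in B_\eps$.
\begin{itemize}
\item[(i)] $|\lambda(s)-\Psi(s)|\ll a(s)$.
\item[(ii)] $a(s)\ll1-|\lambda(s)|^2$.
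\item[(iii)] If $t\cdot v\notin L^2$ for all $t\ne0$, then $\lambda(s)-\Psi(s)=o(a(s))$ as $s\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\int\zeta\,d\mu=1$,
\[
\lambda=\int e^{is\cdot v}\zeta\,d\mu=\Psi+\int(e^{is\cdot v}-1)(\zeta-1)\,d\mu .
\]
Hence
\begin{equation}\label{eq-lam}
|\lambda-\Psi|\ll\big(|e^{is\cdot v}-1|_1+|s|\big)^2\ll a .
\end{equation}
Note also that $|1-\lambda|\ll a^{1/2}$.

(ii) Expanding the square and using $R(e^{is\cdot v}\zeta)=\lambda\zeta$, we obtain
\begin{equation}\label{eq-square}
\big|e^{is\cdot v}\zeta-\lambda\,\zeta\circ f\big|_2^2=(1-|\lambda|^2)\,|\zeta|_2^2 .
\end{equation}
In particular, $|\lambda|\le1$. The function on the left equals
\[
(e^{is\cdot v}-1)+(\zeta-\zeta\circ f)+(1-\lambda)
+\big\{(e^{is\cdot v}-1)(\zeta-1)+(1-\lambda)(\zeta\circ f-1)\big\},
\]
and the term in braces is $O(a)$ in $L^2$.

Suppose that (ii) fails for every $\eps$. Then there are nonzero $s_j\to0$ such that $1-|\lambda(s_j)|^2=o(a_j)$, where $a_j=a(s_j)$. The functions $a_j^{-1/2}(\zeta(s_j)-1)$ are bounded in $\cB$, hence in $L^\infty$. By (H1), we can pass to a subsequence along which they converge in $L^2$ to some $\chi\in L^\infty$. We can also suppose that $a_j^{-1/2}(1-\lambda(s_j))\to c$ and $a_j^{-1/2}s_j\to t$.

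It follows from~\eqref{eq-square} that
\[
\eta_j=a_j^{-1/2}(e^{is_j\cdot v}-1)\to\chi\circ f-\chi-c\quad\text{in }L^2 .
\]
Since $|\eta_j|_2^2=2$, the limit is nonzero. On the other hand, $\eta_j\to i\,t\cdot v$ pointwise. Hence $t\ne0$ and $i\,t\cdot v=\chi\circ f-\chi-c$. Taking imaginary parts contradicts nondegeneracy.

(iii) By Fatou's lemma and compactness of the unit sphere, $a(s)/|s|^2\to\infty$ as $s\to0$. For every $M>0$,
\[
|e^{is\cdot v}-1|_1\le M|s|+\mu(|v|>M)^{1/2}(2a(s))^{1/2}.
\]
Thus $|e^{is\cdot v}-1|_1+|s|=o(a(s)^{1/2})$, and (iii) follows from the first estimate in~\eqref{eq-lam}.
\end{proof}

Fix such an $\eps\le\frac12$. Define $q_z(s)=\Re(1-z\Psi(s))^{-1}$. Since $|z\Psi|<1$, we have $q_z\ge\frac12$.

\begin{lemma}\label{lemma-res}
Uniformly in $z\in[\frac12,1)$ and $s\in B_\eps$, we have $\Re(1-z\lambda(s))^{-1}\asymp q_z(s)$ and
\[
\Big|\sum_{n\ge0}z^nR^n\big(\cos(s\cdot v_n)\big)-\Re\frac1{1-z\lambda(s)}\Big|_\infty\ll q_z(s)^{1/2}.
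\]
If $t\cdot v\notin L^2$ for all $t\ne0$, then $\Re(1-z\lambda(s))^{-1}/q_z(s)\to1$ as $s\to0$, uniformly in $z$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma-eig}(i) gives $\Re(1-\lambda)\ll a$. Lemma~\ref{lemma-eig}(ii) gives $a\ll1-|\lambda|\le\Re(1-\lambda)$. Hence
\[
\Re(1-z\lambda)\asymp1-z+a\asymp\Re(1-z\Psi).
\]
It follows that $|\lambda-\Psi|\ll a\ll\min\{|1-z\lambda|,|1-z\Psi|\}$, and so $|1-z\lambda|\asymp|1-z\Psi|$. Since $\Re w^{-1}=\Re w/|w|^2$, we obtain
\begin{equation}\label{eq-re}
\Re\frac1{1-z\lambda}\asymp\frac{1-z+a}{|1-z\lambda|^2}\asymp q_z .
\end{equation}
Under the additional hypothesis, Lemma~\ref{lemma-eig}(iii) applies. Then the real parts of $1-z\lambda$ and $1-z\Psi$ have ratio tending to $1$ uniformly in $z$, and so do their moduli. This proves the last statement.

Finally, $R^n(e^{is\cdot v_n})=R(s)^n1$. By~\eqref{eq-spec},
\[
\Big|\sum_{n\ge0}z^nR^n(e^{is\cdot v_n})-\frac1{1-z\lambda}\Big|_\infty
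\ll1+\frac{a^{1/2}}{|1-z\lambda|}\ll q_z^{1/2},
\]
where we used~\eqref{eq-re} and $q_z\ge\frac12$. Now take real parts.
\end{proof}

\subsection{Proof of the dynamical recurrence criterion}
\label{sec-pf}

\begin{proof}[Proof of Theorem~\ref{thm-op}]
By Fubini's theorem, $I_\eps(z)=\int r_\eps q_z\,ds$ and
\[
\sum_{n\ge0}z^nR^n\big(\gamma_\eps(v_n)\big)=\int r_\eps(s)\sum_{n\ge0}z^nR^n\big(\cos(s\cdot v_n)\big)\,ds .
\]
By Lemma~\ref{lemma-res} and the Cauchy--Schwarz inequality, the right-hand side equals
\[
\int r_\eps(s)\Re\frac1{1-z\lambda(s)}\,ds+O\big(I_\eps(z)^{1/2}\big)\quad\text{in }L^\infty .
\]
The first term is comparable to $I_\eps(z)$, and $I_\eps(z)\ge\gamma_\eps(0)>0$. This yields the two inequalities.

Under the additional hypotheses, $I_\eps(z)\to\infty$ as $z\to1$. Outside any neighbourhood of $0$ in $B_\eps$, the function $a$ is bounded away from zero, so $q_z$ and $\Re(1-z\lambda)^{-1}$ are bounded there uniformly in $z$. By the last statement of Lemma~\ref{lemma-res}, the first term is $(1+o(1))I_\eps(z)$.
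\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dyn}]
The sums $v_n-v_n^*$ are bounded in $L^\infty$, so $|v_n|\to\infty$ if and only if $|v_n^*|\to\infty$. Hence $v$ is recurrent if and only if $v^*$ is. The case $v^*=0$ is trivial. Otherwise, we restrict $s$ to the orthogonal complement used to define $v^*$. This preserves (H2) and does not affect the validity of~\eqref{eq-spitzer}. So we can suppose that $v=v^*$, and we must show that $v$ is recurrent if and only if $\tilde S_n$ is.

Suppose that $t\cdot v=c+\chi\circ f-\chi$ with $t\ne0$ and $\chi\in L^\infty$. Then $c\ne0$ because $v=v^*$. So $t\cdot v$ is bounded with nonzero mean, and by the ergodic theorem neither $v$ nor $\tilde S_n$ is recurrent. From now on we can suppose that $v$ is nondegenerate.

By the Chung--Fuchs theorem~\cite{CF}, $\tilde S_n$ is recurrent if and only if $\sup_{z<1}\int_{B_h}q_z\,ds=\infty$, and this condition does not depend on $h>0$. Hence $\tilde S_n$ is recurrent if and only if the increasing function $I_\eps$ is unbounded.

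For $h=1,2$, set $L_h=\sum_{n\ge0}z^n1_{\{v_n\in B_h\}}$. Since $1_{B_2}\ll\gamma_\eps$, Theorem~\ref{thm-op} gives
\begin{equation}\label{eq-upper}
\int L_2\,d\mu\le\Big|\sum_{n\ge0}z^nR^n1_{\{v_n\in B_2\}}\Big|_\infty\ll I_\eps(z).
\end{equation}

\medskip\noindent{\bf The case when $I_\eps$ is bounded.}
By~\eqref{eq-upper}, $\sum_n\mu(v_n\in B_2)<\infty$. Hence $v$ is not recurrent.

\medskip\noindent{\bf The case when $I_\eps$ is unbounded.}
By invariance of $\mu$,
\[
F_z(s):=1+2\sum_{n\ge1}z^n\int\cos(s\cdot v_n)\,d\mu
=(1-z^2)\Big|\sum_{n\ge0}z^ne^{is\cdot v_n}\Big|_2^2\ge0
\]
for all $s\in\R^d$. Also, by Fourier inversion,
\[
1_{B_1}(u)\ge r_1(u)=(2\pi)^{-d}\int\gamma_1(s)\cos(s\cdot u)\,ds.
\]
Since $r_\eps\ll\gamma_1$, it follows that
\[
2\sum_{n\ge0}z^n\int\gamma_\eps(v_n)\,d\mu-\gamma_\eps(0)
=\int r_\eps F_z\,ds\ll\int\gamma_1F_z\,ds\ll\int L_1\,d\mu .
\]
By the lower bound in Theorem~\ref{thm-op}, $I_\eps(z)\ll\int L_1\,d\mu$ for $z$ close to $1$.

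Next, if $v_n\in B_1$ and $v_{n+k}\in B_1$, then $v_k\circ f^n\in B_2$. Hence by~\eqref{eq-upper},
\[
\int L_1^2\,d\mu\le2\sum_{n\ge0}z^n\int1_{\{v_n\in B_1\}}\;L_2\circ f^n\,d\mu
=2\int\Big(\sum_{n\ge0}z^nR^n1_{\{v_n\in B_1\}}\Big)L_2\,d\mu\ll I_\eps(z)^2 .
\]
By the Paley--Zygmund inequality, there exists $c>0$ such that $\mu(L_1\ge cI_\eps(z))\ge c$ for all $z$ close to $1$. Letting $z\to1$, we find that $v_n\in B_1$ infinitely often on a set of measure at least $c$. So it is not the case that $|v_n|\to\infty$ a.e., and $v$ is recurrent.
\end{proof}

\subsection{Gibbs-Markov maps}
\label{sec-GM}

Let $\{\Lambda_k\}$ be a finite or countable partition of $\Lambda$ into sets of positive measure, whose itineraries separate points. Given $\theta\in(0,1)$, let $d_\theta(x,x')=\theta^n$, where $n\ge0$ is the first time at which the itineraries of $x$ and $x'$ differ. Let $g=d\mu/d(\mu\circ f)$. The map $f$ is \emph{Gibbs-Markov}~\cite{AD} if
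\begin{itemize}
\item it maps each $\Lambda_k$ bijectively onto a union of partition elements;
\item $\inf_k\mu(f\Lambda_k)>0$;
\item for some $\theta$ and $C_0$, we have $|\log g(x)-\log g(x')|\le C_0d_\theta(x,x')$ whenever $x,x'$ lie in the same partition element.
\end{itemize}
Write $D_k\phi$ for the Lipschitz constant of $\phi$ on $\Lambda_k$.

\begin{prop}\label{prop-GM}
Let $f$ be a mixing Gibbs-Markov map and let $v:\Lambda\to\R^d$ satisfy $\sum_k\mu(\Lambda_k)D_kv<\infty$. Then (H1) and (H2) hold for the norm $\|\phi\|=|\phi|_\infty+\sup_kD_k\phi$.
\end{prop}

\begin{proof}
For (H1), see~\cite{AD}. We use the standard estimate (see~\cite[Section~3.4]{MT})
\begin{equation}\label{eq-standard}
\|R(\omega\phi)\|\ll\|\phi\|\sum_k\mu(\Lambda_k)\big(\sup\nolimits_{\Lambda_k}|\omega|+D_k\omega\big)
\end{equation}
with $\omega=e^{is\cdot v}-1$. Here $D_k\omega\le|s|D_kv$ and
\[
\mu(\Lambda_k)\sup\nolimits_{\Lambda_k}|\omega|\le\int_{\Lambda_k}|\omega|\,d\mu+\mu(\Lambda_k)D_k\omega .
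\]
Summing over $k$ gives (H2).
\end{proof}

When all branches are full and the cocycle is constant on partition elements, the group can be arbitrary and no coboundary needs to be removed.

\begin{prop}\label{prop-full}
Let $f$ be Gibbs-Markov with $f\Lambda_k=\Lambda$ for all $k$. Let $G$ be a second countable locally compact group and let $v:\Lambda\to G$ be constant on each $\Lambda_k$. Then the walk $v\,(v\circ f)\cdots(v\circ f^{n-1})$ is recurrent if and only if the i.i.d.\ walk with step distribution $v_*\mu$ is recurrent.
\end{prop}

\begin{proof}
By Theorem~\ref{thm-group} and Lemma~\ref{lemma-doeblin}, it suffices to realise the itinerary as a function of a stationary chain satisfying a one-step Doeblin condition. Regenerative representations of this kind go back to Lalley~\cite{Lalley}. We split densities in the manner of~\cite{KKM}.

Choose $L>0$ such that $L'=\theta(C_0+L)<L$. Then choose $c\in(0,e^{-L'})$ such that $L'/(1-ce^{L'})\le L$. Let $\mathcal U$ be the set of probability densities $u$ such that $\log u$ is $L$-Lipschitz on $(\Lambda,d_\theta)$.

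For $u\in\mathcal U$, the density $R(1_{\Lambda_k}u)/\int_{\Lambda_k}u\,d\mu$ has $L'$-Lipschitz logarithm, and so it is at least $e^{-L'}$. For $t\ge-L'$, the derivative of $\log(e^t-c)$ is at most $(1-ce^{L'})^{-1}$. Hence this density can be written as $c+(1-c)u'$ with $u'\in\mathcal U$. We can therefore define $u_w\in\mathcal U$ for all finite words $w$, by $u_\emptyset=1$ and
\begin{equation}\label{eq-split}
R(1_{\Lambda_k}u_w)=\big(c+(1-c)u_{wk}\big)\int_{\Lambda_k}u_w\,d\mu .
\end{equation}

Let $\Y$ be the set of nonempty words. Define transitions from $w$ to the one-letter word $k$ and to the extended word $wk$ by
\[
P(w,k)=c\,\mu(\Lambda_k),\qquad P(w,wk)=(1-c)\int_{\Lambda_k}u_w\,d\mu .
\]
Then $P(w,\cdot)\ge c\nu$, where $\nu(k)=\mu(\Lambda_k)$.

We claim that, given $Y_0=w$, the last letters of $Y_1,\dots,Y_n$ are distributed as the first $n$ symbols of the itinerary under the density $c+(1-c)u_w$. This is trivial for $n=0$. Assume it for $n$, and let $D$ be an $n$-cylinder. By~\eqref{eq-split}, the probability of reading $k$ followed by $D$ is
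\[
c\int_DR1_{\Lambda_k}\,d\mu+(1-c)\int_DR(1_{\Lambda_k}u_w)\,d\mu
=\int_{\Lambda_k\cap f^{-1}D}\big(c+(1-c)u_w\big)\,d\mu ,
\]
which proves the claim.

By the claim and~\eqref{eq-split} with $w=\emptyset$, the last letters of the chain started from $\nu$ have the law of the itinerary under $\mu$. This law is shift-invariant. By Doeblin's theorem, $\nu P^n$ converges in total variation to an invariant probability measure $\pi$. Hence the chain started from $\pi$ produces the same law.
\end{proof}

Applying this to the Gauss map, we obtain the following.

\begin{cor}
Let $a_1(x),a_2(x),\dots$ be the continued fraction digits of $x\in(0,1)$, and let $\psi:\{1,2,\dots\}\to\R^d$ be any function. Then $\liminf_n|\sum_{j\le n}\psi(a_j(x))|=0$ for almost every $x$ if and only if~\eqref{eq-spitzer} holds with
\[
\Psi(s)=\sum_{k\ge1}e^{is\cdot\psi(k)}\log_2\Big(1+\frac1{k(k+2)}\Big).
\]
\end{cor}

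\subsection{AFU maps}
\label{sec-AFU}

Let $\Lambda=[0,1]$ be partitioned, modulo a null set, into open intervals $\Lambda_k$ on which $f$ is $C^2$ and strictly monotone. The map is \emph{AFU}~\cite{Z} if $f''/(f')^2$ is bounded, there are only finitely many distinct images $f\Lambda_k$, and $\inf|f'|>1$. No Markov property is required. We suppose that $f$ is topologically mixing and let $\mu$ be its absolutely continuous invariant probability measure. Write $\Var$ for total variation.

\begin{prop}
Let $f$ be a topologically mixing AFU map and let $v:\Lambda\to\R^d$ satisfy $\sum_k\mu(\Lambda_k)\Var_{\Lambda_k}v<\infty$. Then (H1) and (H2) hold for the norm $\|\phi\|=|\phi|_\infty+\Var\phi$.
\end{prop}

\begin{proof}
The compactness in (H1) is Helly's theorem, and the spectral gap is classical; see~\cite{Z}. Estimate~\eqref{eq-standard} holds with $\Var_{\Lambda_k}$ in place of $D_k$, see~\cite[Section~3.5]{MT}. With this substitution, the proof of Proposition~\ref{prop-GM} gives (H2).
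\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} J.~Aaronson and M.~Denker. Local limit theorems for partial sums of stationary sequences generated by Gibbs-Markov maps. \emph{Stoch. Dyn.} \textbf{1} (2001) 193--237.

\bibitem{Atkinson} G.~Atkinson. Recurrence of co-cycles and random walks. \emph{J. London Math. Soc.} \textbf{13} (1976) 486--488.

\bibitem{CLOR} P.~C\'enac, B.~de~Loynes, Y.~Offret and A.~Rousselle. Recurrence of multidimensional persistent random walks. Fourier and series criteria. arXiv:1712.02999.

\bibitem{CF} K.~L.~Chung and W.~H.~J.~Fuchs. On the distribution of values of sums of random variables. \emph{Mem. Amer. Math. Soc.} \textbf{6} (1951).

\bibitem{Conze} J.-P.~Conze. Sur un crit\`ere de r\'ecurrence en dimension 2 pour les marches stationnaires, applications. \emph{Ergodic Theory Dynam. Systems} \textbf{19} (1999) 1233--1245.

\bibitem{Gouezel} S.~Gou\"ezel. Characterization of weak convergence of Birkhoff sums for Gibbs-Markov maps. \emph{Israel J. Math.} \textbf{180} (2010) 1--41.

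\bibitem{Guivarch} Y.~Guivarc'h. Application d'un th\'eor\`eme limite local \`a la transience et \`a la r\'ecurrence de marches de Markov. \emph{Th\'eorie du potentiel}, Lecture Notes in Math. \textbf{1096}, Springer, 1984.

\bibitem{HS} J.~Hermon and P.~Sousi. A comparison principle for random walk on dynamical percolation. \emph{Ann. Probab.} \textbf{48} (2020).

\bibitem{HP} L.~Herv\'e and F.~P\`ene. On the recurrence set of planar Markov random walks. \emph{J. Theoret. Probab.} \textbf{26} (2013).

\bibitem{HMMW} O.~Hryniv, I.~M.~MacPhee, M.~V.~Menshikov and A.~R.~Wade. Non-homogeneous random walks with non-integrable increments and heavy-tailed random walks on strips. arXiv:1109.6453.

\bibitem{KLO} T.~Komorowski, C.~Landim and S.~Olla. \emph{Fluctuations in Markov Processes.} Springer, 2012.

\bibitem{KKM} A.~Korepanov, Z.~Kosloff and I.~Melbourne. Explicit coupling argument for non-uniformly hyperbolic transformations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{149} (2019) 101--130.

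\bibitem{Krengel} U.~Krengel. \emph{Ergodic Theorems.} de Gruyter, 1985.

\bibitem{Lalley} S.~P.~Lalley. Regenerative representation for one-dimensional Gibbs states. \emph{Ann. Probab.} \textbf{14} (1986) 1262--1271.

\bibitem{MT} I.~Melbourne and D.~Terhesiu. Analytic proof of multivariate stable local large deviations and application to deterministic dynamical systems. \emph{Electron. J. Probab.} \textbf{27} (2022).

\bibitem{Ornstein} D.~S.~Ornstein. Random walks. I, II. \emph{Trans. Amer. Math. Soc.} \textbf{138} (1969) 1--43, 45--60.

\bibitem{PS} S.~C.~Port and C.~J.~Stone. Potential theory of random walks on Abelian groups. \emph{Acta Math.} \textbf{122} (1969) 19--114.

\bibitem{Revuz} D.~Revuz. \emph{Markov Chains.} Second edition, North-Holland, 1984.

\bibitem{RR} G.~O.~Roberts and J.~S.~Rosenthal. Geometric ergodicity and hybrid Markov chains. \emph{Electron. Comm. Probab.} \textbf{2} (1997) 13--25.

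\bibitem{Schmidt77} K.~Schmidt. \emph{Cocycles on Ergodic Transformation Groups.} Macmillan, Delhi, 1977.

\bibitem{Schmidt98} K.~Schmidt. On joint recurrence. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{327} (1998) 837--842.

\bibitem{Spitzer} F.~Spitzer. \emph{Principles of Random Walk.} Second edition, Springer, 1976.

\bibitem{Stone} C.~Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} \textbf{36} (1965) 546--551.

\bibitem{Thomine} D.~Thomine. Potential theory and $\Z^d$-extensions. arXiv:2112.08339.

\bibitem{Z} R.~Zweim\"uller. Ergodic structure and invariant densities of non-Markovian interval maps with indifferent fixed points. \emph{Nonlinearity} \textbf{11} (1998) 1263--1276.

\end{thebibliography}

\end{document}
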